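\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ksub}{K_h^{(1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Short Proof of the Separator Theorem]{A Short Proof of the Separator Theorem for String Graphs and Induced-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A string graph records which pairs in a family of plane curves meet.
Fox and Pach conjectured in 2010 that such a graph with $m$ edges has a balanced separator of size $\Oh(\sqrt m)$.
In 2026, after a proof by Lee had turned out to be flawed, Davies, Rzążewski, Spalding-Jamieson, and Walczak established the conjecture.
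Using multicommodity flows and metric embeddings, they obtained the bound $\Oh(h\log h\cdot\sqrt m)$ for all graphs that exclude the $1$-subdivision of $K_h$ as an induced minor.

We give a self-contained proof of about two pages that uses only shortest paths and counting.
It improves the bound to $\Oh(h\sqrt{m\log h})$, and it finds either the separator or the induced minor in deterministic polynomial time.

With different vertex weights, the same proof gives a balanced separator made of $\Oh(h\sqrt{n\log h})$ stars, where $n$ is the number of vertices.
This confirms a conjecture that was known up to a factor of $\sqrt{\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

The planar separator theorem, proved by Lipton and Tarjan~\cite{LT} in 1979, says that an $n$-vertex planar graph has a \emph{balanced separator} of size $\Oh(\sqrt n)$: a set of vertices whose deletion leaves only components with at most $2n/3$ vertices.
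In 1990, Alon, Seymour, and Thomas~\cite{AST} extended this to graphs excluding a fixed minor.

\emph{String graphs}, the intersection graphs of curves in the plane, include all complete graphs, so their separators are measured against the number $m$ of edges.
In 2010, Fox and Pach~\cite{FP} proved the bound $\Oh(m^{3/4}\sqrt{\log m})$ and conjectured $\Oh(\sqrt m)$.
Matoušek~\cite{Mat} came within a factor of $\log m$.
In 2017, Lee~\cite{Lee} published a proof of the conjecture, and in 2024, Korhonen and Lokshtanov~\cite{KL} carried his approach over to graphs excluding an \emph{induced minor}, that is, a graph obtainable by deleting vertices and contracting edges.
The step that removed the logarithm was later found to be incorrect (see~\cite{DRSW} for an account).
In 2026, Davies, Rzążewski, Spalding-Jamieson, and Walczak replaced that step and proved the following, where $\Ksub$ is $K_h$ with each edge subdivided once.

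\begin{theorem}[{Davies et al.~\cite[Theorems 1.3 and 1.8]{DRSW}}]\label{thm:old}
Every $\Ksub$-induced-minor-free graph with $m$ edges has a balanced separator of size $\Oh(\min(\log m,h^2)\cdot h\sqrt m)$, and even one of size $\Oh(h\log h\cdot\sqrt m)$.
In an arbitrary graph, one can find such a separator or detect an induced minor $\Ksub$ in deterministic polynomial time, and a detected induced minor can be constructed in Las Vegas polynomial time.
\end{theorem}

In this paper, we give a short proof of a stronger statement.
Logarithms are to base $2$, and a separator of an $n$-vertex graph is \emph{$\frac12$-balanced} if the components it leaves have at most $n/2$ vertices.
Throughout, $H$ is a non-empty graph and
\[t:=|V(H)|+2|E(H)|.\]

\begin{theorem}\label{thm:main}
Every $H$-induced-minor-free graph with $m\geq1$ edges has a $\frac12$-balanced separator of size at most
\[28\sqrt{mt\log(24t)}.\]
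For $H=\Ksub$, this is at most $63h\sqrt{m\log(8h)}$.
Given an arbitrary graph, a deterministic polynomial-time algorithm returns such a separator or an induced minor model of $H$.
\end{theorem}

The proof in~\cite{DRSW} has four stages.
A theorem from~\cite{KL}, resting on flow duality and a randomized construction of $H$, supplies a metric with large average distance.
A structural theorem, proved through fat minors, finds a large ball or two large distant sets in this metric.
These give an embedding into the line.
Finally, embeddings are rounded to sparse cuts, which are assembled into a separator.
The factors $\log m$ and $\log h$ each need a further embedding argument.

We use none of these stages.
A greedy procedure finds at most $t$ short paths such that, once their neighborhoods are deleted, no ball of a given radius holds more than half of the vertices.
We run it for radii $2r,4r,8r,\ldots$.
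The first time, we delete the neighborhoods.
Every later time, we cut around them by ordinary ball growing, at a cost that halves from one round to the next.

\subsection*{Star-Based Separators}

One can also ask for a separator that is the union of few stars, where a single vertex counts as a star.
It has been conjectured that $\Oh_H(\sqrt n)$ stars suffice in $H$-induced-minor-free graphs~\cite{BJL,BLPP}; see \cite[Conjecture~2]{FKLL}, where the problem is reported to be open even for string graphs.
Filtser, Karol, Le, and Lehner~\cite{FKLL} recently proved the bound $\Oh(h\sqrt{n\log n})$ for $H=\Ksub$.
Our argument gives the conjectured bound with no extra work.

\begin{theorem}\label{thm:stars}
Every $H$-induced-minor-free graph with $n$ vertices has a $\frac12$-balanced separator that is the union of at most $14\sqrt{nt\log(24t)}$ stars.
\end{theorem}

\subsection*{Other Related Works}

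Maintaining a partial minor model, and discarding branch sets that are no longer needed, is the method of Alon, Seymour, and Thomas~\cite{AST}.
Plotkin, Rao, and Smith~\cite{PRS} built the branch sets from short paths, at the price of a factor $\sqrt{\log n}$.
A version for a general target graph, due to Krivelevich and Nenadov, appears in \cite[Section~8.1]{Kri}.
The closest work to ours is~\cite{FKLL}, which adapts this method to induced minors by deleting neighbors of the branch sets as well.
The ball growing we use is the region growing of Leighton and Rao~\cite{LR} and of Garg, Vazirani, and Yannakakis~\cite{GVY}.
Starting with the removal of high-degree vertices goes back at least to~\cite{FP}.
What we add is the way progress is measured, by the centers of large balls instead of the largest component (Lemma~\ref{lem:greedy}), and the doubling of the radius (Lemma~\ref{lem:double}).

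Chudnovsky, Codsi, and Kaneshiro~\cite{CCK} also destroy all large balls of a given radius, in graphs of bounded clique number that exclude a biclique as an induced minor.
Le and Spalding-Jamieson~\cite{LS} developed the flow approach into linear-time algorithms.
For $K_h$-minor-free graphs, Le~\cite{Le} obtained separators of size $\Oh(h\sqrt{n\log h})$ by combining~\cite{AST,PRS} with padded decompositions, and the optimal bound $\Oh(h\sqrt n)$ was then proved by Conroy, Le, and Spalding-Jamieson~\cite{CLS} and by Lin~\cite{Lin}.

\section{From Hubs to Balanced Separators}\label{sec:hubs}

Fix a graph $G$ with $n\geq 1$ vertices and positive integer vertex weights $w$.
Write $w(X):=\sum_{v\in X}w(v)$ and $W:=w(V(G))$, so $n\leq W$.
We identify a path with its vertex set; in particular, its weight includes both ends.

Let $F$ be an induced subgraph of $G$.
For $X\subseteq V(F)$, let $N_F[X]$ consist of $X$ and its neighbors in $F$, and let $N_F(X):=N_F[X]\setminus X$.
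For $u\in V(F)$ and a radius $r$, define the ball
\[B_F(u,r):=\{v\in V(F):\text{$F$ has a $u$--$v$ path of weight at most $r$}\}.\]
This ball is empty if $w(u)>r$.
Radii are always positive integers.
We call $u$ an \emph{$r$-hub} of $F$ if
\[|B_F(u,r)|>n/2.\]
Here $n$ is always the number of vertices of $G$, whatever $F$ is.

\begin{observation}\label{obs:hubs}
Let $F$ be an induced subgraph of $G$.
\begin{enumerate}
\item An $r$-hub of an induced subgraph of $F$ is an $r$-hub of $F$.
\item Any two $r$-hubs of $F$ are joined in $F$ by a path of weight at most $2r$.
\item If $r\geq W$ and $F$ has no $r$-hub, then every component of $F$ has at most $n/2$ vertices.
\end{enumerate}
\end{observation}

\begin{proof}
Deleting vertices can only shrink balls, two sets of more than $n/2$ vertices intersect, and a ball of radius at least $W$ is a whole component.
\end{proof}

By (3), our task is to destroy the hubs of larger and larger radii.
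We will use the following standard form of region growing~\cite{LR,GVY}, which holds in every graph.
Its proof is included in Section~\ref{sec:growing}.

\begin{proposition}\label{prop:grow}
Let $F$ be an induced subgraph of $G$, and let $M\subseteq V(F)$ be covered by $p$ balls of radius $r$ in $F$.
Then there is $S\subseteq V(F)$ with $|S|\leq 2W\log(p+1)/r$ such that every component of $F-S$ that meets $N_F[M]$ lies in a ball of radius $2r$ in $F$.
\end{proposition}

\section{Main Structural Result}

Theorems~\ref{thm:main} and~\ref{thm:stars} correspond to two choices of weights in the following result.

\begin{theorem}\label{thm:weighted}
If $G$ is $H$-induced-minor-free, then there are $M,S\subseteq V(G)$ such that $N_G[M]\cup S$ is a $\frac12$-balanced separator of $G$ and
\[w(M)+|S|\leq14\sqrt{Wt\log(24t)}.\]
\end{theorem}

Recall that an \emph{induced minor model} of $H$ is a family $(M_x)_{x\in V(H)}$ of disjoint, non-empty, connected vertex sets such that, for $x\neq y$, an edge joins $M_x$ to $M_y$ exactly when $xy\in E(H)$.
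In the next two lemmas, we assume that $G$ contains no such model and that $F$ is an induced subgraph of $G$.

\begin{lemma}\label{lem:greedy}
For every $r$, there is a union $M$ of at most $t$ paths in $F$, each of weight at most $3r$, such that $F-N_F[M]$ has no $r$-hub.
\end{lemma}

\begin{proof}
We maintain a set $I\subseteq V(H)$, initially empty, and an induced minor model $(M_x)_{x\in I}$ of $H[I]$ in $F$ in which each $M_x$ is a union of at most $1+\deg_H(x)$ paths of weight at most $3r$.
For $J\subseteq I$, let
\[F_J:=F-\bigcup_{x\in J}N_F[M_x],\]
and let $K_J$ be the set of $r$-hubs of $F_J$.
By Observation~\ref{obs:hubs}(1), we have $K_I\subseteq K_{I-x}$ for all $x\in I$.
While $K_I\neq\emptyset$, we perform one of two steps.

\smallskip\noindent\emph{Removal.}
If $K_{I-x}=K_I$ for some $x\in I$, remove $x$ from $I$ and forget $M_x$.

\smallskip\noindent\emph{Insertion.}
Otherwise, choose $u\in K_I$ and $y\in V(H)\setminus I$.
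Such a $y$ exists because $G$ has no induced minor model of $H$.

Consider any $x\in I$, and choose $z\in K_{I-x}\setminus K_I$.
Some path in $F_{I-x}$ that starts at $z$ and has weight at most $r$ meets $N_F[M_x]$, since otherwise all such paths would survive in $F_I$ and $z$ would belong to $K_I$.
Also, $u$ and $z$ are both $r$-hubs of $F_{I-x}$, so they are joined there by a path of weight at most $2r$.
Hence $F_{I-x}$ has a path of weight at most $3r$ from $u$ to $N_F[M_x]$.
Let $P_x$ be this path, stopped at its first vertex in $N_F[M_x]$.
As $u\notin N_F[M_x]$, the path $P_x$ avoids $M_x$ and ends at a neighbor of $M_x$.
As it lies in $F_{I-x}$, it avoids $N_F[M_{x'}]$ for every other $x'\in I$.

Now add $y$ to $I$, with
\[M_y:=\{u\}\cup\bigcup_{x\in I,\ xy\in E(H)}P_x.\]
This set is connected, is disjoint from the earlier sets $M_x$, and has an edge to $M_x$ exactly when $xy\in E(H)$.
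Since $u$ was an $r$-hub, the one-vertex path $\{u\}$ has weight at most $r$.
So the invariant is preserved.

\smallskip
A removal leaves $K_I$ unchanged.
An insertion deletes $u$ from $K_I$ and adds nothing to it.
Thus there are at most $n$ insertions, and therefore at most $n$ removals.
At the end $K_I=\emptyset$, and $M:=\bigcup_{x\in I}M_x$ is a union of at most $\sum_{x\in V(H)}(1+\deg_H(x))=t$ paths.
\end{proof}

For large $r$, the set $M$ is too heavy to pay for.
But if balls of half the radius are already small, we can cut $N_F[M]$ off cheaply instead of deleting it.

\begin{lemma}\label{lem:double}
Suppose that $F$ has no $2r$-hub and no vertex of weight greater than $r$.
Then there is $S\subseteq V(F)$ with $|S|\leq2W\log(24t)/r$ such that $F-S$ has no $4r$-hub.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:greedy} gives a union $M$ of at most $t$ paths of weight at most $12r$ such that $F-N_F[M]$ has no $4r$-hub.
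Split each path by repeatedly taking the longest initial segment of weight at most $r$.
Two consecutive segments together weigh more than $r$, so each path has at most $23$ segments.
Each segment lies in the ball of radius $r$ around its first vertex.
Apply Proposition~\ref{prop:grow} to $M$ and these $p\leq23t$ balls to obtain $S$.

A component of $F-S$ that meets $N_F[M]$ lies in a ball of radius $2r$ in $F$, so it has at most $n/2$ vertices.
Every other component is an induced subgraph of $F-N_F[M]$.
In neither case can the component have a $4r$-hub.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $t>W$, take $M:=\emptyset$ and $S:=V(G)$.
Otherwise, set
\[L:=\log(24t)>4,\qquad r:=\Bigl\lceil\sqrt{WL/t}\Bigr\rceil\leq\tfrac32\sqrt{WL/t}.\]
Let $Z$ be the set of vertices of weight greater than $r$, so $|Z|\leq W/r$.
Lemma~\ref{lem:greedy}, applied to $G-Z$ with radius $2r$, gives a set $M$ with $w(M)\leq6tr$ such that $F_0:=G-(Z\cup N_G[M])$ has no $2r$-hub.

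Suppose that $F_i$ has no $2^{i+1}r$-hub.
Lemma~\ref{lem:double}, with $2^ir$ in place of $r$, gives a set $S_i$ with $|S_i|\leq2WL/(2^ir)$ such that $F_{i+1}:=F_i-S_i$ has no $2^{i+2}r$-hub.
Stop at the first $k\geq0$ with $2^{k+1}r\geq W$, and let $S:=Z\cup S_0\cup\dots\cup S_{k-1}$.
By Observation~\ref{obs:hubs}(3) applied to $F_k$, the set $N_G[M]\cup S$ is a $\frac12$-balanced separator.
Finally,
\[w(M)+|S|\leq6tr+\frac Wr+\sum_{i\geq0}\frac{2WL}{2^ir}\leq6tr+\frac{5WL}r\leq14\sqrt{WtL}.\qedhere\]
\end{proof}

This proof is a deterministic algorithm that runs in time polynomial in $W$.
Indeed, outside the trivial case we have $t\leq W$, and there are at most $\log W$ doublings.
Each use of Lemma~\ref{lem:greedy} takes at most $2n$ steps, each use of Proposition~\ref{prop:grow} inspects at most $23tW$ balls, and all balls, hubs, and paths are found by shortest-path computations.
The exclusion of $H$ is used only to choose $y$ in an insertion.
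If the algorithm is run on an arbitrary graph and no such $y$ exists, then $I=V(H)$, and it returns the induced minor model $(M_x)_{x\in I}$.

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\geq1$, an isolated vertex is a component with at most $n/2$ vertices.
We may therefore discard the isolated vertices and assume $n\leq2m$.
Apply Theorem~\ref{thm:weighted} and its algorithm with $w(v):=1+\deg_G(v)$.
Then $W=n+2m\leq4m$, and
\[|N_G[M]\cup S|\leq w(M)+|S|\leq28\sqrt{mt\log(24t)}.\]
For $H=\Ksub$, we have $t=h+5\binom h2\leq\frac52h^2$ and $\log(24t)\leq2\log(8h)$.
The second bound follows because $28\sqrt5<63$.
\end{proof}

This implies all of Theorem~\ref{thm:old}.
Only the bound involving $\log m$ needs a comment.
Let $n'\leq\min(n,2m)$ be the number of non-isolated vertices.
If $h\leq n'$, then $\sqrt{\log(8h)}=\Oh(\log n')$.
If $h>n'$, then our separator has fewer than $h$ vertices.

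\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Apply Theorem~\ref{thm:weighted} with all weights equal to $1$.
Then $W=n$, and $N_G[M]\cup S$ is the union of $|M|$ stars centered in $M$ and $|S|$ single vertices.
\end{proof}

A \emph{region intersection graph} over a graph $G_0$ is the intersection graph of a family of connected vertex sets of $G_0$.

\begin{corollary}
A region intersection graph with $m\geq1$ edges over a $K_h$-minor-free graph $G_0$ has a $\frac12$-balanced separator of size at most $63h\sqrt{m\log(8h)}$.
In particular, string graphs have balanced separators of size $\Oh(\sqrt m)$.
\end{corollary}

\begin{proof}
We recall the standard reason why such a graph has no induced minor model of $\Ksub$.
Given a model, take the union of the regions in each branch set.
This gives connected sets in $G_0$, two of which meet exactly when the corresponding vertices of $\Ksub$ are adjacent.
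The $h$ sets of the original vertices are disjoint.
The set of each subdivision vertex contains a path that joins the sets of its two neighbors and avoids all other sets.
So $G_0$ has a $K_h$ minor, a contradiction, and Theorem~\ref{thm:main} applies.
String graphs are region intersection graphs over planar graphs (see~\cite{Lee}), so for them we may take $h=5$.
\end{proof}

\section{Region Growing}\label{sec:growing}

It remains to prove Proposition~\ref{prop:grow}.
The argument is that of Garg, Vazirani, and Yannakakis~\cite{GVY}, written for integer vertex weights.

\begin{proof}[Proof of Proposition~\ref{prop:grow}]
All balls and neighborhoods are taken in $F$.
Let $c_1,\dots,c_p$ be the centers of the given balls, and let $\lambda:=\log(p+1)/r$.
If $p=0$, take $S:=\emptyset$, and if $\lambda>1$, take $S:=V(F)$.
Otherwise $0<\lambda\leq1$, so $(1+\lambda)^r\geq2^{\lambda r}=p+1$.

Start with $U_1:=V(F)$, and process $i=1,\dots,p$ in order.
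For integers $j\geq r$, put
\[s_j:=|U_i\cap N(B(c_i,j))|,\qquad a_j:=\frac Wp+\sum_{r\leq\ell<j}s_\ell.\]
A vertex $v\in N(B(c_i,\ell))$ belongs to $B(c_i,\ell+w(v))$, so it is counted by at most $w(v)$ of the numbers $s_\ell$.
Therefore
\[a_j\leq\frac Wp+w\bigl(U_i\cap N[B(c_i,j)]\bigr)\leq(p+1)\frac Wp.\]
Some $j$ with $r\leq j<2r$ satisfies $s_j\leq\lambda a_j$, since otherwise $a_{2r}>(1+\lambda)^ra_r\geq(p+1)W/p$.
Choose such a $j$, say one minimizing $s_j/a_j$, and set
\[B_i:=B(c_i,j),\qquad S_i:=U_i\cap N(B_i),\qquad U_{i+1}:=U_i\setminus N[B_i].\]
Then $S:=S_1\cup\dots\cup S_p$ has size
\[|S|\leq\lambda\sum_{i=1}^p\Bigl(\frac Wp+w(U_i\setminus U_{i+1})\Bigr)\leq2\lambda W.\]

Let $C$ be a component of $F-S$ that meets $N[M]$.
As $M\subseteq B_1\cup\dots\cup B_p$, there is a least $i$ such that $C$ meets $N[B_i]$.
Then $C\subseteq U_i$, and $C$ avoids $S_i$, so $C$ avoids $N(B_i)$.
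Thus $C$ meets $B_i$ and, being connected, lies in $B_i\subseteq B(c_i,2r)$.
\end{proof}

\section{Conclusion: Dependence on the Excluded Graph}

For general $H$, the logarithm in Theorem~\ref{thm:main} is necessary.
Lubotzky, Phillips, and Sarnak~\cite{LPS} constructed arbitrarily large $6$-regular expanders with $n$ vertices and girth $g=\Omega(\log n)$.
Their balanced separators have size $\Omega(n)$.
They do not contain $\lfloor n/g\rfloor+1$ disjoint cycles, so they exclude the disjoint union $H$ of that many triangles as an induced minor.
Here $m=3n$ and $t=\Oh(n/\log n)$, so our bound is $\Oh(n)$, whereas $\sqrt{mt}=o(n)$.

For $H=\Ksub$, we do not know whether the bound can be lowered to $\Oh(h\sqrt m)$, which would match the minor-free case~\cite{CLS,Lin}.
We also note that~\cite{DRSW} proves results on line embeddings and padded decompositions that have applications of their own.
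Our proof neither needs nor reproves them.

\end{document}
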